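\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{lmodern}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\stirlingone}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingtwo}[2]{\genfrac{\lbrace}{\rbrace}{0pt}{}{#1}{#2}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
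\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the moments of occupation times\\ and the diffusions they determine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A_t$ be the time spent in $\RR_+$ up to time $t$ by a one-dimensional diffusion started at~0. We solve the recursion of Salminen and Stenlund for the moments of $A_t$ for every regular conservative diffusion, with no scaling assumption. The solution expresses all moments through the first two. These two moments, known on a set of times $\cT$, determine every diffusion up to a homeomorphism of the state space if and only if $\sum_{t\in\cT}t/(1+t^2)=\infty$. We then consider all moments at a single time. Among symmetric diffusions, the arcsine law at one time characterizes Brownian motion. In general one time is not enough: there is a continuum of inequivalent symmetric diffusions with the same law of~$A_1$. Skew two-sided Bessel processes and sticky Brownian motion serve as examples.
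\\ \\
Keywords: occupation time, arcsine law, Krein string, complete Bernstein function, inverse problem, Wiener--Hopf operator
\\ \\
AMS Classification: 60J60, 60J55, 34A55, 60J65
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The time that a process spends on one side of its starting point is among the oldest functionals studied in probability. For a regular one-dimensional diffusion $X$ started at~0, let
\begin{equation*}
A_t := \operatorname{Leb}\{s\in[0,t] : X_s\geq 0\}.
\end{equation*}
If $X$ is a Brownian motion, L\'evy's arcsine law~\cite{Levy} says that
\begin{equation}\label{eq_arcsine}
\PP_0(A_t\leq xt)=\frac{2}{\pi}\arcsin\sqrt{x},\quad x\in[0,1].
\end{equation}
Barlow, Pitman and Yor~\cite{BPY} found the law of $A_t$ for skew two-sided Bessel processes, where the distributions of Lamperti~\cite{Lamperti} appear. For general diffusions a double Laplace transform is known from the work of Truman and Williams~\cite{TW}, Watanabe~\cite{Watanabe}, and Pitman and Yor~\cite{PY}. See also Watanabe, Yano and Yano~\cite{WYY} for the density, and Kasahara and Yano~\cite{KY} for the behavior of the law near~0.

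Salminen and Stenlund~\cite[Thm.~5.1]{SS} derived a recursion for the Laplace transforms of the moments of~$A_t$. Its coefficients are integrals involving the Green kernel, and each new moment requires a new integral. Under a scaling assumption it becomes a recursion for the moments themselves, which they solved for skew two-sided Bessel processes in terms of Stirling numbers~\cite[Thm.~6.4]{SS}. In~\cite{SS2} they extended the recursion to diffusion spiders, and solved it again in the Bessel case. Two results for other processes are related to the questions treated here. For L\'evy processes, Aurzada, D\"oring and Pitters~\cite{ADP} use Bell polynomials to express all moments of $A_t$ through the first. For finite irreducible Markov chains, Pemmasani~\cite{Pemmasani} shows that the joint law of the occupation times of all states at one time determines this law at all times.

This paper has four main results. First, we solve the recursion of~\cite{SS} for every regular conservative diffusion (Theorem~\ref{thm_moments}). The formula contains the one for Bessel processes as the case where two functions are constant, and it shows that the first two moments determine all others. It is obtained from the known double Laplace transform by a short calculation. Second, we find exactly the sets of times on which the first two moments determine the diffusion (Theorem~\ref{thm_muntz}).

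One would then like to know whether all moments at a single time, that is, the law of~$A_1$, determine the diffusion. The double Laplace transform does not answer this, since it involves all times. Our third result is a converse of L\'evy's theorem: a symmetric diffusion satisfying~\eqref{eq_arcsine} for one $t>0$ is a Brownian motion, up to a homeomorphism of the state space (Theorem~\ref{thm_arcsine}). Fourth, the answer to the general question is negative, even for symmetric diffusions (Theorem~\ref{thm_counter}). We have not found these results in the literature. We do not settle whether symmetry can be dropped in Theorem~\ref{thm_arcsine}, nor whether the laws at two different times determine the diffusion.

Section~\ref{sec_prelim} collects the facts on diffusions that we need. The four results are proved, in the order above, in Sections~\ref{sec_moments}--\ref{sec_counter}. Section~\ref{sec_examples} treats Bessel processes and sticky Brownian motion, including a recursion left unsolved in~\cite[Sec.~6.5]{SS}. Lemma~\ref{lemma_regular}, which guarantees that our counterexamples are regular diffusions, is proved in the Appendix.

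\section{Preliminaries on diffusions}\label{sec_prelim}

Throughout, a \emph{diffusion} is a regular conservative diffusion $X$ on an interval having~0 as an interior point, started at~0. Let $m$ be its speed measure, $S$ its scale function with $S(0)=0$, and $\psi_\lambda$, $\varphi_\lambda$ the increasing and decreasing fundamental solutions of $\frac{d}{dm}\frac{d}{dS}u=\lambda u$, see~\cite{BS}. With the superscript $^-$ denoting the left derivative with respect to $S$, put
\begin{equation*}
\Psi_+(\lambda):=-\frac{\varphi_\lambda^-(0)}{\varphi_\lambda(0)},\qquad \Psi_-(\lambda):=\frac{\psi_\lambda^-(0)}{\psi_\lambda(0)}.
\end{equation*}
The formula of~\cite{Watanabe,PY}, in the form~\cite[Cor.~4.2]{SS} which allows 0 to be sticky, reads
\begin{equation}\label{eq_double}
\int_0^\infty \EE_0\bigl(\ee^{-pA_t-q(t-A_t)}\bigr)\diff t=\frac{\Psi_+(p)/p+\Psi_-(q)/q}{\Psi_+(p)+\Psi_-(q)},\quad p,q>0.
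\end{equation}
Let $F(u,v):=\PP_0(A_{u+v}\leq u)$. Integrating first along the lines $u+v=t$, we get from~\eqref{eq_double} that
\begin{equation}\label{eq_F}
\int_0^\infty\!\!\int_0^\infty \ee^{-pu-qv}F(u,v)\diff u\diff v=\frac{1}{pq}\,\frac{\Psi_-(q)}{\Psi_+(p)+\Psi_-(q)}.
\end{equation}

Two diffusions are called \emph{equivalent} if an increasing homeomorphism of the state spaces, fixing~0, carries the law of one to the law of the other. Occupation times cannot distinguish equivalent diffusions. The functions $1/\Psi_+$ and $1/\Psi_-$ are the characteristic functions of the Krein strings given, in natural scale, by the speed measure on $[0,\infty)$ and on $(-\infty,0)$. A string is determined by its characteristic function~\cite{KW}. Hence two diffusions are equivalent if and only if their pairs $(\Psi_+,\Psi_-)$ differ by a common constant factor.

We call $X$ \emph{symmetric} if $\Psi_+=\Psi_-$, and then write $\Psi$ for both. By~\eqref{eq_double}, this holds if and only if $\EE_0(A_t)=t/2$ for all~$t$. In particular it holds if $X$ and $-X$ have the same law and 0 is not sticky. For Brownian motion $\Psi(\lambda)$ is a multiple of $\sqrt\lambda$.

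Each $\Psi\in\{\Psi_+,\Psi_-\}$ is an unbounded complete Bernstein function, see~\cite[Chs.~6 and~15]{SSV}. Thus $\Psi$ is analytic in $\Omega:=\CC\setminus(-\infty,0]$, and
\begin{align}
\Psi(\lambda)&=\Psi(0)+d\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+\xi}\,\sigma(\diff\xi),\label{eq_cbf}\\
\log\Psi(\lambda)&=c+\int_0^\infty\Bigl(\frac{\xi}{1+\xi^2}-\frac{1}{\lambda+\xi}\Bigr)\zeta(\xi)\diff\xi.\label{eq_exp}
\end{align}
Here $\Psi(0),d\geq0$, $\sigma$ is a positive measure, $c\in\RR$, and $\zeta(\xi)=\pi^{-1}\arg\Psi(-\xi+\ii0)\in[0,1]$ a.e. The constant $d$ is the mass of the string at~0, so $d=0$ for $\Psi_-$. If $\vartheta=\arg\lambda$, then $\arg\Psi(\lambda)$ lies between 0 and $\vartheta$, and
\begin{equation}\label{eq_sector}
|\lambda+\xi|\geq(|\lambda|+\xi)\cos(\vartheta/2),\qquad |\Psi(\lambda)|\leq\frac{\Psi(|\lambda|)}{\cos(\vartheta/2)}.
\end{equation}
We write $\Sigma(\delta,R):=\{|\arg\lambda|\leq\pi-\delta,\ |\lambda|\geq R\}$, and orient its boundary upwards.

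Suppose that $f$ is analytic in $\Omega$, real on $(0,\infty)$, continuous up to each side of the cut, and that $|f(\lambda)-f(0)|\leq C|\lambda|^a$ for some $a\in(0,1)$. Cauchy's formula for $(f(\lambda)-f(0))/\lambda$ gives
\begin{equation}\label{eq_cauchy}
f(\lambda)=f(0)+\int_0^\infty\frac{\lambda\,\DD f(\xi)}{\lambda+\xi}\diff\xi,\qquad \DD f(\xi):=\frac{\Im f(-\xi+\ii0)}{\pi\xi}.
\end{equation}

We shall construct diffusions by prescribing $\Psi$. A general complete Bernstein function only yields a gap diffusion, so we need the following result.

\begin{lemma}\label{lemma_regular}
Let $a\in(0,1)$ and $k\geq0$, and let $s$ be a measurable function with $C^{-1}\leq\xi^{1-a}s(\xi)\leq C$ for all $\xi>0$. Then there is a symmetric diffusion with
\begin{equation*}
\Psi(\lambda)=k+\int_0^\infty\frac{\lambda\,s(\xi)}{\lambda+\xi}\diff\xi.
\end{equation*}
\end{lemma}

\begin{proof}
See the Appendix.
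\end{proof}

\section{Explicit formula for the moments}\label{sec_moments}

As in~\cite{SS}, we normalize the Laplace transforms of the moments by
\begin{equation*}
U_n(\lambda):=\frac{\lambda^{n+1}}{n!}\int_0^\infty\ee^{-\lambda t}\,\EE_0(A_t^n)\diff t.
\end{equation*}
The two parameters of a skew Bessel process will be replaced by the functions
\begin{equation*}
\beta(\lambda):=\frac{\Psi_+(\lambda)}{\Psi_+(\lambda)+\Psi_-(\lambda)},\qquad \alpha(\lambda):=\frac{\lambda\Psi_+'(\lambda)}{\Psi_+(\lambda)}.
\end{equation*}
Put $\alpha_i:=(-\lambda\frac{\diff}{\diff\lambda})^{i-1}\alpha$ for $i\geq1$. We write $\stirlingone{n}{k}$ and $\stirlingtwo{n}{k}$ for the unsigned Stirling numbers of the first and second kind, and $B_{k,l}$ for the partial Bell polynomials.

\begin{theorem}\label{thm_moments}
For every diffusion and every $n\geq1$,
\begin{equation}\label{eq_moments}
U_n=\sum_{k=0}^{n-1}\sum_{l=0}^{k}\sum_{j=0}^{l}\frac{(-1)^{j+l}j!}{(n-1)!}\stirlingone{n}{k+1}\stirlingtwo{l+1}{j+1}B_{k,l}(\alpha_1,\alpha_2,\dotsc)\,\beta^{j+1}.
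\end{equation}
The functions $\beta$ and $\alpha$ are given by the first two moments:
\begin{equation}\label{eq_two}
\beta=U_1,\qquad \alpha=\frac{U_1-U_2}{U_1(1-U_1)}.
\end{equation}
For $t>0$, $R>0$ and $\delta\in(0,\pi/2)$,
\begin{equation}\label{eq_inversion}
\EE_0(A_t^n)=\frac{n!}{2\pi\ii}\int_{\partial\Sigma(\delta,R)}\ee^{\lambda t}\,\frac{U_n(\lambda)}{\lambda^{n+1}}\diff\lambda.
\end{equation}
Moreover, $t^{-n}\EE_0(A_t^n)$ extends analytically to $\Re t>0$, where it is bounded by $C_n(|t|/\Re t)^{K_n}$ for some constants $C_n$ and $K_n$.
\end{theorem}

\begin{proof}
Take $q=\lambda$ and $p=\lambda(1-z)$, $|z|<1$, in~\eqref{eq_double}. This gives
\begin{equation}\label{eq_gf}
\sum_{n\geq1}U_n(\lambda)z^{n-1}=\frac{1}{1-z}\,\frac{\Psi_+(\lambda(1-z))}{\Psi_+(\lambda(1-z))+\Psi_-(\lambda)}.
\end{equation}
For small $z$ put $x:=-\log(1-z)$ and
\begin{equation*}
y:=\log\Psi_+(\lambda)-\log\Psi_+(\lambda\ee^{-x})=\sum_{i\geq1}\alpha_i(\lambda)\frac{x^i}{i!}.
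\end{equation*}
The last fraction in~\eqref{eq_gf} equals
\begin{equation*}
\frac{\beta\ee^{-y}}{1+\beta(\ee^{-y}-1)}=\sum_{j\geq0}(-1)^j\beta^{j+1}\ee^{-y}(\ee^{-y}-1)^j.
\end{equation*}
We now insert, one after the other, the standard expansions~\cite[Chs.~3 and~5]{Comtet}
\begin{gather*}
\ee^{-y}(\ee^{-y}-1)^j=j!\sum_{l\geq j}\stirlingtwo{l+1}{j+1}\frac{(-y)^l}{l!},\qquad
\frac{y^l}{l!}=\sum_{k\geq l}B_{k,l}(\alpha_1,\alpha_2,\dotsc)\frac{x^k}{k!},\\
\frac{x^k}{k!\,(1-z)}=\sum_{n\geq k+1}\stirlingone{n}{k+1}\frac{z^{n-1}}{(n-1)!}.
\end{gather*}
Comparing coefficients proves~\eqref{eq_moments}. The cases $n=1,2$ are $U_1=\beta$ and $U_2=\beta-\alpha\beta(1-\beta)$, which is~\eqref{eq_two}.

Let $\lambda\in\Omega$ and $\vartheta=\arg\lambda$. The arguments of $\Psi_+(\lambda)$ and $\Psi_-(\lambda)$ differ by at most $|\vartheta|$, so $|\beta(\lambda)|\leq1/\cos(\vartheta/2)$. By~\eqref{eq_exp} and~\eqref{eq_sector},
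\begin{equation*}
|\alpha(\lambda)|\leq\int_0^\infty\frac{|\lambda|}{|\lambda+\xi|^2}\diff\xi\leq\frac{1}{\cos^2(\vartheta/2)}.
\end{equation*}
Cauchy's estimates in the variable $\log\lambda$ now bound the $\alpha_i$, and~\eqref{eq_moments} gives $|U_n(\lambda)|\leq C\delta^{-K_n}$ for $|\arg\lambda|\leq\pi-\delta$. Hence the Laplace inversion integral converges absolutely and can be deformed into~\eqref{eq_inversion}. This integral is analytic in $|\arg t|<\pi/2-\delta$. The stated bound follows on choosing $R=1/|t|$ and $\delta=\frac12(\frac\pi2-|\arg t|)\geq\Re t/(2|t|)$, since then $|\ee^{\lambda t}|\leq\ee$ on the contour.
\end{proof}

\begin{remark}
The recursion in~\cite[Thm.~5.1]{SS} is $U_n=U_1+\sum_{k=1}^{n-1}(1-U_{n-k})D_k$. Comparison with~\eqref{eq_gf} shows that its coefficients are $D_k=(-\lambda)^k\Psi_+^{(k)}/(k!\,(\Psi_++\Psi_-))$.
\end{remark}

\section{Determination by two moments}\label{sec_muntz}

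The first moment does not determine the diffusion, as it is the same for all symmetric diffusions. For the first two moments, the answer is given by the condition of the M\"untz--Sz\'asz theorem.

\begin{theorem}\label{thm_muntz}
Let $\cT\subseteq(0,\infty)$. If
\begin{equation}\label{eq_muntz}
\sum_{t\in\cT}\frac{t}{1+t^2}=\infty,
\end{equation}
then two diffusions with the same $\EE_0(A_t)$ and $\EE_0(A_t^2)$ for all $t\in\cT$ are equivalent. If~\eqref{eq_muntz} fails, there is a symmetric diffusion, not equivalent to Brownian motion, for which the first three moments of $A_t/t$ are those of the arcsine law for all $t\in\cT$.
\end{theorem}

\begin{proof}
Assume~\eqref{eq_muntz}. For $n\in\{1,2\}$ let $f(t)$ be the difference of the two functions $t^{-n}\EE_0(A_t^n)$. By Theorem~\ref{thm_moments}, both $t^{-K_n}f(t)$ and $t^{-K_n}f(1/t)$ are bounded and analytic in $\Re t>1/2$. By~\eqref{eq_muntz}, for at least one of them the zeros in $[1,\infty)$ have a divergent sum of reciprocals. This violates the Blaschke condition, so $f\equiv0$. The two diffusions therefore have the same $U_1$ and $U_2$, and by~\eqref{eq_two} the same $\alpha$ and $\beta$. Now $\alpha$ determines $\Psi_+$ up to a constant factor, and $\Psi_-=\Psi_+(1-\beta)/\beta$. Hence the diffusions are equivalent.

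Assume next that~\eqref{eq_muntz} fails. The Blaschke product
\begin{equation*}
\Pi(t):=\prod_{\tau\in\cT,\ \tau<1}\frac{t-\tau}{t+\tau}\prod_{\tau\in\cT,\ \tau\geq1}\frac{\tau-t}{\tau+t}
\end{equation*}
converges in $\Omega$, and $|\Pi(t)|\leq1$ for $\Re t\geq0$. If $-|t|/2\leq\Re t<0$, then
\begin{equation*}
\Bigl|\frac{\tau-t}{\tau+t}\Bigr|^2\leq1+\frac{8\tau|\Re t|}{\tau^2+|t|^2},
\end{equation*}
and so $\log|\Pi(t)|\leq C|\Re t|\max(1,|t|^{-2})$. Thus $\Pi$ is uniformly bounded on the discs with center $t$ and radius $\frac14\min(1,|t|^2)$, where $\Re t\geq0$. By Cauchy's estimates, $|\Pi^{(j)}(t)|\leq C_j\max(1,|t|^{-2j})$ for $\Re t\geq0$.

Put $G(t):=t^9(1+t)^{-11}\Pi(t)$. In the closed right half-plane, $G$ and its first four derivatives vanish at~0 and are $O(|t|^{-2})$ at infinity. Rotating the path of integration, we see that the Laplace transform $\widehat G$ extends to the closed upper half-plane as
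\begin{equation*}
\widehat G(\lambda)=-\ii\int_0^\infty\ee^{\ii\lambda y}G(-\ii y)\diff y,
\end{equation*}
and similarly to the lower one. Four integrations by parts give $|\widehat G(\lambda)|\leq C(1+|\lambda|)^{-4}$. Hence $h(\lambda):=\int_0^\lambda\mu^2\widehat G(\mu)\diff\mu$ is bounded in $\Omega$ and continuous up to the cut.

Choose $\varepsilon>0$ with $|\varepsilon h|\leq\pi/4$, and let $\Psi(\lambda):=\sqrt\lambda\,\ee^{\varepsilon h(\lambda)}$. Then $\sqrt\xi\,\DD\Psi(\xi)$ lies between two positive constants. By~\eqref{eq_cauchy} and Lemma~\ref{lemma_regular}, $\Psi$ belongs to a symmetric diffusion. For this diffusion $\alpha=\frac12+\varepsilon\lambda^3\widehat G$ and $U_2=\frac12-\frac14\alpha$, that is,
\begin{equation*}
\EE_0(A_t^2)=\frac38t^2-\frac\varepsilon2G(t).
\end{equation*}
This equals the Brownian value $\frac38t^2$ on $\cT$, but not everywhere. Finally, $A_t$ and $t-A_t$ have the same law by~\eqref{eq_double}. So the first and third moments also have their Brownian values on~$\cT$.
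\end{proof}

\section{A converse of the arcsine law}\label{sec_arcsine}

We now fix the time. Since $A_t$ is bounded, knowing all its moments is the same as knowing its law.

\begin{theorem}\label{thm_arcsine}
If a symmetric diffusion satisfies~\eqref{eq_arcsine} for one $t>0$, then it is equivalent to Brownian motion.
\end{theorem}

The idea is that the law of $A_1$ gives the norm of a Hilbert space valued analytic function on the line $\Re u=1/2$. Plancherel's theorem turns this into an integral identity for $\Psi$, in which Brownian motion is extremal. In this section $X$ is symmetric, so $d=0$ and $\sigma\neq0$ in~\eqref{eq_cbf}. We need two lemmas. The first is a relation of the kind studied in~\cite{KY}, and we include its short proof.

\begin{lemma}\label{lemma_tail}
For every $t>0$,
\begin{equation*}
\lim_{r\to\infty}\Psi(r)\,\EE_0(\ee^{-rA_t})=\Psi(0)+\int\ee^{-t\xi}\sigma(\diff\xi)\in(0,\infty).
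\end{equation*}
\end{lemma}

\begin{proof}
As $r\to\infty$ we have $\Psi(r)\to\infty$, $\Psi(r)/r\to0$ and $\Psi(\lambda+r)/\Psi(r)\to1$. By~\eqref{eq_double} with $p=\lambda+r$ and $q=\lambda$, the Laplace transform of $t\mapsto\Psi(r)\EE_0(\ee^{-rA_t})$ tends to $\Psi(\lambda)/\lambda$. This is the Laplace transform of the claimed limit. The functions are nonincreasing in $t$ and the limit is continuous, so the continuity theorem gives pointwise convergence.
\end{proof}

Let $\cH$ be the complex $L^2$-space of the measure $\frac12\xi\,\sigma(\diff\xi)\diff\ell$ on $(0,\infty)^2$. Write $[f,g]$ for the integral of $fg$, without complex conjugation. For $p\in\Omega$ define the function
\begin{equation*}
\widehat\Gamma(p)(\xi,\ell):=\frac{\ee^{-\ell\Psi(p)}}{p\,(p+\xi)}.
\end{equation*}
It belongs to $\cH$ if and only if $\Re\Psi(p)>0$. On this open set, which contains the right half-plane, $\widehat\Gamma$ is analytic. There, by~\eqref{eq_cbf},
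\begin{equation}\label{eq_gram}
[\widehat\Gamma(p),\widehat\Gamma(q)]=\frac{\Psi(p)-\Psi(q)}{2pq\,(p-q)(\Psi(p)+\Psi(q))},\qquad
\|\widehat\Gamma(p)\|^2=\frac{\tan\arg\Psi(p)}{4|p|^2\Im p},
\end{equation}
where limits are taken if $p=q$ or $\Im p=0$.

\begin{lemma}\label{lemma_gamma}
Assume that $\Psi(r)\sim c\sqrt r$ as $r\to\infty$, with $c>0$. There is an analytic function $\Gamma$ from $\{\Re u>0\}$ to $\cH$, with $\Gamma(\bar u)=\overline{\Gamma(u)}$, such that:
\begin{enumerate}
\item[(i)] $[\Gamma(u),\Gamma(v)]=u/2-\EE_0\bigl((u-A_{u+v})^+\bigr)$ for $u,v>0$;
\item[(ii)] $\|\Gamma(u)\|^2\leq u/2$ for $u>0$, and $\int_0^\infty\ee^{-pu}\Gamma(u)\diff u=\widehat\Gamma(p)$ for $\Re p>0$;
\item[(iii)] if $\|\Gamma(u)\|=O(|u|)$ on the line $\Re u=1/2$, then $\|\Gamma(u)\|\leq C|u|\ee^{C\Re u}$ for $\Re u\geq1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq_sector} and Vitali's theorem, $\Psi(rz)/\Psi(r)\to\sqrt z$ locally uniformly in~$\Omega$. So for each $\delta\in(0,\pi/2)$ there is $R_\delta$ such that $|\arg\Psi|\leq\pi/2-\delta/4$ on $\Sigma(\delta,R_\delta)$. Since also $|\arg\Psi(p)|\leq|\arg p|$, formula~\eqref{eq_gram} gives $\|\widehat\Gamma(p)\|\leq C_\delta|p|^{-3/2}$ on this set. Define
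\begin{equation}\label{eq_gamma}
\Gamma(u):=\frac{1}{2\pi\ii}\int_{\partial\Sigma(\delta,R_\delta)}\ee^{pu}\,\widehat\Gamma(p)\diff p,\qquad|\arg u|<\frac\pi2-\delta.
\end{equation}
By Cauchy's theorem these definitions agree for different $\delta$. In the sector in~\eqref{eq_gamma} we have $\|\Gamma(u)\|\leq C_\delta'\ee^{R_\delta|u|}$. By Fubini's theorem and Cauchy's formula, the Laplace transform of $\Gamma$ is $\widehat\Gamma(p)$ for $\Re p>R_\delta$.

The right-hand side of (i) is continuous and equals $\int_0^u(\frac12-F(x,u+v-x))\diff x$. It vanishes for $u=0$, and also for $v=0$ because $\EE_0(A_u)=u/2$. Integrating by parts along the lines $u+v=t$ and using~\eqref{eq_F}, we find that its double Laplace transform is
\begin{equation*}
\frac{1}{pq\,(p-q)}\Bigl(\frac12-\frac{\Psi(q)}{\Psi(p)+\Psi(q)}\Bigr)=[\widehat\Gamma(p),\widehat\Gamma(q)].
\end{equation*}
This proves (i). Taking $v=u$ gives the bound in (ii), and the rest of (ii) follows by analytic continuation.

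For (iii), let $\Gamma_L$ and $\widehat\Gamma_L$ be obtained by multiplying with the indicator of $\{\ell\leq L\}$. Then $\widehat\Gamma_L$ is analytic in all of $\Omega$. By~\eqref{eq_sector},
\begin{equation*}
\|\widehat\Gamma_L(p)\|\leq\exp\bigl(C_L|p|^{1/2}/\delta\bigr),\quad p\in\Sigma(\delta,1),
\end{equation*}
with $C_L$ independent of $\delta$. Given $u$ with $\Re u\geq1/2$, take $\delta=\frac12(\frac\pi2-|\arg u|)$, and compute $\Gamma_L(u)$ by integrating over $\partial\Sigma(\delta,1)$. Since $|u|\sin\delta\geq1/4$, we have $1/\delta\leq4|u|$, and $|\ee^{pu}|\leq\ee^{-|p|/4}$ on the two rays. It follows that
\begin{equation}\label{eq_order}
\|\Gamma_L(u)\|\leq\exp(C_L'|u|^2),\quad\Re u\geq1/2.
\end{equation}
Let $R:=R_{\pi/8}$ and consider $\ee^{-2Rw}\Gamma_L(\frac12+w)/(1+w)$ for $\Re w\geq0$. On the sector $|\arg w|\leq\pi/4$ and on the imaginary axis, this function is bounded by a constant independent of~$L$. The two remaining sectors have opening $\pi/4$, and by~\eqref{eq_order} the order of growth there is at most $2<4$. By the Phragm\'en--Lindel\"of principle the same constant is a bound in these sectors. Letting $L\to\infty$ proves (iii).
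\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_arcsine}]
After a linear time change we may assume that $t=1$. The arcsine law gives $\EE_0(\ee^{-rA_1})\sim(\pi r)^{-1/2}$. By Lemma~\ref{lemma_tail}, $\Psi(r)\sim c\sqrt r$, so Lemma~\ref{lemma_gamma} applies. Let $\Gamma^\circ$ be the corresponding function for Brownian motion, with values in its own Hilbert space.

The function $[\Gamma(u),\Gamma(1-u)]$ is analytic in the strip $0<\Re u<1$. By (i), its values on $(0,1)$ depend only on the law of $A_1$. Since $1-u=\bar u$ on the line $\Re u=1/2$,
\begin{equation}\label{eq_norms}
\|\Gamma(\tfrac12-\ii y)\|^2=\|\Gamma^\circ(\tfrac12-\ii y)\|^2\leq C(1+y^2),\quad y\in\RR.
\end{equation}
The bound holds because the second derivative of $[\Gamma(u),\Gamma(1-u)]$ is $-1/(\pi\sqrt{u(1-u)})$, which is bounded on the line.

For $\Im p>0$ put
\begin{equation*}
V(p):=-\ii\int_0^\infty\ee^{\ii py}\,\Gamma(\tfrac12-\ii y)\diff y,\qquad W(p):=\int_0^{1/2}\ee^{p(1/2-u)}\Gamma(u)\diff u.
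\end{equation*}
By (iii) we may rotate the path of integration when $\Re p$ is large, and obtain
\begin{equation}\label{eq_V}
V(p)=\int_{1/2}^\infty\ee^{p(1/2-u)}\Gamma(u)\diff u,\qquad \ee^{p/2}\,\widehat\Gamma(p)=V(p)+W(p).
\end{equation}
By (ii), the first identity extends to the open first quadrant. The second, multiplied by the indicator of $\{\ell\leq L\}$, extends to the upper half-plane for each~$L$. Hence $\widehat\Gamma(p)\in\cH$, and the second identity holds, for all $\Im p>0$. In particular $\Re\Psi>0$ in the upper half-plane, so $\zeta\leq1/2$ a.e.\ in~\eqref{eq_exp}. For $p=x+\ii\varepsilon$ with $\varepsilon>0$, this gives
\begin{equation}\label{eq_deficit}
\frac12\arg p-\arg\Psi(p)=\varepsilon\int_0^\infty\frac{\frac12-\zeta(\xi)}{|p+\xi|^2}\diff\xi\geq0.
\end{equation}
By~\eqref{eq_gram}, therefore, $\|\widehat\Gamma(p)\|\leq\|\widehat\Gamma^\circ(p)\|$.

Let $0<\varepsilon\leq1$. By Plancherel's theorem,
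\begin{equation*}
\int_{\RR}\|V(x+\ii\varepsilon)\|^2\diff x=2\pi\int_0^\infty\ee^{-2\varepsilon y}\|\Gamma(\tfrac12-\ii y)\|^2\diff y=:J(\varepsilon).
\end{equation*}
By~\eqref{eq_norms}, $J(\varepsilon)$ is $O(\varepsilon^{-3})$ and is the same for $X$ as for Brownian motion. By (ii) and~\eqref{eq_V}, we have $\|W(x+\ii\varepsilon)\|\leq C/(1+|x|)$ for $x\leq1$, and $\|V(x+\ii\varepsilon)\|\leq C/x$ for $x\geq1$. The Cauchy--Schwarz inequality now yields
\begin{equation*}
\int_{-\infty}^1\ee^x\|\widehat\Gamma(x+\ii\varepsilon)\|^2\diff x=J(\varepsilon)+O(\varepsilon^{-3/2}).
\end{equation*}
The same holds for $\Gamma^\circ$. Subtracting, we get
\begin{equation}\label{eq_sumrule}
\int_{-\infty}^1\ee^x\Bigl(\|\widehat\Gamma^\circ(x+\ii\varepsilon)\|^2-\|\widehat\Gamma(x+\ii\varepsilon)\|^2\Bigr)\diff x=O(\varepsilon^{-3/2}),
\end{equation}
and the integrand is nonnegative.

Suppose that $\kappa:=\int_0^\infty(\frac12-\zeta(\xi))(\xi+3)^{-2}\diff\xi>0$, and let $-2\leq x\leq-1$. Then~\eqref{eq_deficit} is at least $\kappa\varepsilon$, and $\vartheta:=\frac12(\pi-\arg p)\leq\varepsilon/2$. Hence
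\begin{align*}
\tan(\tfrac12\arg p)-\tan\arg\Psi(p)&\geq\cot\vartheta-\cot(\vartheta+\kappa\varepsilon)\\
&\geq\frac1\vartheta-\frac{1}{\vartheta+\kappa\varepsilon}\geq\frac{4\kappa}{(1+2\kappa)\,\varepsilon}.
\end{align*}
By~\eqref{eq_gram}, the left-hand side of~\eqref{eq_sumrule} is then at least a positive constant times $\varepsilon^{-2}$. This is a contradiction as $\varepsilon\to0$. Thus $\zeta=1/2$ a.e., and $\Psi(\lambda)$ is a multiple of $\sqrt\lambda$.
\end{proof}

\section{Diffusions with the same moments at a fixed time}\label{sec_counter}

In Theorem~\ref{thm_arcsine}, Brownian motion cannot be replaced by an arbitrary symmetric diffusion.

\begin{theorem}\label{thm_counter}
There is a continuum of pairwise inequivalent symmetric diffusions for which $A_1$ has one and the same law.
\end{theorem}

We show that, near a suitably chosen diffusion, the map from $\Psi$ to the law of $A_t$ is a Fredholm map of positive index. The index comes from non-real zeros of the function that appears in Lemma~\ref{lemma_tail}. The diffusions constructed have $\Psi(0)=1$ and are therefore transient.

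\subsection{Function spaces}

Fix $a:=1/4$. We use the following real Banach spaces, with their natural norms.
\begin{itemize}
\item $\cC$ consists of the functions $r$ on $(0,\infty)$ for which $r(\ee^x)$ is bounded and uniformly $\frac12$-H\"older on $\RR$.
\item $\cA$ consists of the functions $g$, analytic in $\Omega$ and real on $(0,\infty)$, for which $g(\ee^z)$ is bounded and uniformly $\frac12$-H\"older on the strip $|\Im z|<\pi$.
\item $\cY:=\{y:\xi^{1-a}y(\xi)\in\cC\text{ and }\xi^{1+a}y(\xi)\in\cC\}$, and $\cY_0:=\{y\in\cY:\int_0^\infty y(\xi)\diff\xi=0\}$.
\end{itemize}
The spaces $\cC$ and $\cA$ are Banach algebras, in which functions bounded away from zero are invertible. Multiplication by elements of $\cC$ is bounded on $\cY$. For $0<\mu<1$, the map
\begin{equation}\label{eq_privalov}
r\mapsto p^{1-\mu}\int_0^\infty\frac{\xi^{\mu-1}r(\xi)}{p+\xi}\diff\xi\quad\text{is bounded from $\cC$ to $\cA$.}
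\end{equation}
Indeed, in logarithmic variables this is convolution with $\ee^{(1-\mu)z}/(1+\ee^z)$. This kernel decays exponentially, and its only singularities in the closed strip are simple poles at $\pm\ii\pi$. So~\eqref{eq_privalov} follows from the Plemelj--Privalov theorem on Cauchy integrals of H\"older functions~\cite{Musk}, applied locally.

The shifts $\tau_\eta y(c):=y(c+\eta)$, $\eta\geq0$, are uniformly bounded on $\cY$. This is because $\log(c+\eta)$ and $(c/(c+\eta))^{1\pm a}$ are Lipschitz functions of $\log c$, uniformly in $\eta$. Integrals over $\eta$ of elements of $\cY$ are defined pointwise, and their norms are estimated under the integral sign.

\subsection{A Wiener--Hopf operator}

\begin{lemma}\label{lemma_base}
There are $t>0$ and $g_0\in\cA$ with $|g_0-1|\leq1/10$ such that $\Psi_0(p):=1+p^ag_0(p)$ has the following properties. Its boundary values are $C^\infty$ on $(-\infty,0)$, and with $s_0:=\DD\Psi_0$ the function
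\begin{equation*}
n(z):=1+\int_0^\infty\ee^{-(t+z)\eta}s_0(\eta)\diff\eta
\end{equation*}
has at least two zeros in $\Re z>0$ and none on $\Re z=0$.
\end{lemma}

\begin{proof}
Let $\chi\geq0$ be smooth and supported in $[1,2]$, with integral~1. Put
\begin{equation*}
h_\omega(p):=\int_1^2\frac{p\,\chi(\xi)\cos(\omega\xi)}{p+\xi}\diff\xi.
\end{equation*}
The Cauchy integral of a function is bounded by a constant times the $L^1$-norm of its Fourier transform. Hence $|h_\omega(p)|\leq C|p|$ uniformly in $\omega$. Also $|h_\omega(p)|\leq2$ for $|p|\geq4$. So there is $\varepsilon>0$ such that $\varepsilon|h_\omega(p)|\leq|p|^a/10$ for all $p$ and $\omega$. Fix $M$ with $\varepsilon M^a>2$, and let
\begin{equation*}
\Psi_0(p):=1+p^a-\varepsilon M^ah_\omega(p/M).
\end{equation*}
By~\eqref{eq_privalov} this is of the required form, and its boundary values are smooth.

Let $N(v):=1+\int_0^\infty\ee^{-v\eta}s_0(\eta)\diff\eta$. As $\omega\to\infty$, locally uniformly in $\Re z>0$,
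\begin{align*}
N\Bigl(\frac{z+\ii\omega}{M}\Bigr)&=1+O(\omega^{-a})-\varepsilon M^a\int_1^2\ee^{-(z+\ii\omega)\xi}\chi(\xi)\cos(\omega\xi)\diff\xi\\
&\to1-\frac{\varepsilon M^a}{2}\int_1^2\ee^{-z\xi}\chi(\xi)\diff\xi.
\end{align*}
The limit has a zero on $(0,\infty)$. By Hurwitz's theorem, for large $\omega$ the function $N$ has a non-real zero $v_0$ with $\Re v_0>0$, and then $\bar v_0$ is a second zero. Choose $t\in(0,\Re v_0)$ different from the real parts of all zeros of~$N$.
\end{proof}

From now on $t$ and $\Psi_0$ are as in Lemma~\ref{lemma_base}. The next lemma is the classical index computation for Wiener--Hopf operators, carried out in the space $\cY$.

\begin{lemma}\label{lemma_WH}
The operator $\mathsf Ty:=y+\int_0^\infty\ee^{-t\eta}s_0(\eta)\,\tau_\eta y\diff\eta$ maps $\cY$ onto $\cY$. Its kernel has finite dimension at least~2.
\end{lemma}

\begin{proof}
We may complexify $\cY$. Let $\mathcal W$ be the algebra of functions $b+\int_0^\infty\ee^{-z\eta}w(\eta)\diff\eta$ on $\Re z\geq0$, where $b\in\CC$ and $w\in L^1$. Replacing $\ee^{-z\eta}$ by $\tau_\eta$ defines a homomorphism from $\mathcal W$ to the bounded operators on $\cY$. It sends $n$ to $\mathsf T$.

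Since $n(z)\to1$ at infinity, $n$ has finitely many zeros $z_1,\dotsc,z_k$ in $\Re z>0$, counted with multiplicity, and $k\geq2$. If an element of $\mathcal W$ vanishes at $z_j$, then its quotient by $z-z_j$ is in $\mathcal W$, with kernel $-\int_0^\infty\ee^{-z_jx}w(\eta+x)\diff x$. Hence
\begin{equation*}
n(z)=n_1(z)\prod_{j=1}^k\frac{z-z_j}{z+1},
\end{equation*}
where $n_1\in\mathcal W$ has no zeros in $\Re z\geq0$ and $n_1(\infty)=1$. By the Paley--Wiener theorem~\cite[Ch.~2, Thm.~4.1]{GLS}, such a function is invertible in $\mathcal W$. It remains to show that each operator
\begin{equation*}
\mathsf E_j:=\mathrm{Id}-(1+z_j)\mathsf J,\qquad \mathsf J:=\int_0^\infty\ee^{-\eta}\tau_\eta\diff\eta,
\end{equation*}
is onto and has a one-dimensional kernel.

If $g=\mathsf Jy$, then $y=g-g'$ and $\mathsf E_jy=-g'-z_jg$. So the kernel is spanned by $\ee^{-z_jc}$, which is in $\cY$. Given $x\in\cY$, put
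\begin{equation*}
g(c):=-\int_0^c\ee^{-z_j\eta}x(c-\eta)\diff\eta.
\end{equation*}
Then $y:=x+(1+z_j)g$ solves $\mathsf E_jy=x$, provided that $g\in\cY$. On $(0,2]$ we have $|g(c)|+c|g'(c)|\leq Cc^a$. For $c\in[M,2M]$ with $M\geq1$, split the integral at $\eta=M/2$. In the first part $c-\eta\in[M/2,2M]$, so this part inherits the required bounds from~$x$. The second part and its derivative are $O(\ee^{-M\Re z_j/2})$. Hence $g\in\cY$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_counter}}

\emph{Step 1: A family of diffusions.} For $y\in\cY_0$ let
\begin{equation*}
f_y(p):=\int_0^\infty\frac{p\,y(\xi)}{p+\xi}\diff\xi=-\int_0^\infty\frac{\xi\,y(\xi)}{p+\xi}\diff\xi.
\end{equation*}
By~\eqref{eq_privalov} with $\mu=a$ and $\mu=1-a$, the maps $y\mapsto p^{-a}f_y$ and $y\mapsto p^af_y$ are bounded from $\cY_0$ to $\cA$. Since $1/(1+p^a)\in\cA$, the same is true of $f_y$, and then of $(1+\Psi_0)f_y$ and $p^{-a}(1+\Psi_0)^2f_y$. For $y$ in a small ball $\mathcal O\subset\cY_0$ around~0, define
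\begin{equation*}
\Psi_y:=\Psi_0+\frac{(1+\Psi_0)^2f_y}{1-(1+\Psi_0)f_y},\quad\text{so that}\quad\frac{\Psi_y}{1+\Psi_y}=\frac{\Psi_0}{1+\Psi_0}+f_y.
\end{equation*}
Then $\Psi_y=1+p^ag_y$, where $y\mapsto g_y\in\cA$ is given by a convergent power series and $|g_y-1|\leq1/5$. Since $\pi/4+\arcsin(1/5)<\pi/3$, we have $\Re\Psi_y\geq1$ and $|\arg\Psi_y|\leq\pi/3$. Put
\begin{equation*}
b_y(\xi):=\Psi_y(-\xi+\ii0),\qquad s_y:=\DD\Psi_y,\qquad\rho_y:=\DD\frac{\Psi_y}{1+\Psi_y}=\frac{s_y}{|1+b_y|^2}.
\end{equation*}
Then $\rho_y=\rho_0+y$. Moreover $\rho_0\in\cY$, because $1/(1+\Psi_0)$ and $p^a/(1+\Psi_0)$ are in $\cA$. Finally, $\frac12\leq\pi\xi^{1-a}s_y(\xi)\leq1$. By~\eqref{eq_cauchy} and Lemma~\ref{lemma_regular}, $\Psi_y$ belongs to a symmetric diffusion $X^y$. These diffusions are pairwise inequivalent, since $\Psi_y(0)=1$ and $y\mapsto\Psi_y$ is injective.

\medskip\noindent
\emph{Step 2: The law of $A_t$.} We drop the index $y$ in this step. Apply~\eqref{eq_cauchy} in the variable~$q$:
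\begin{equation*}
\frac{\Psi(q)}{\Psi(p)+\Psi(q)}=\frac{1}{1+\Psi(p)}+\int_0^\infty\frac{q}{q+\eta}\,\frac{s(\eta)\Psi(p)}{(\Psi(p)+b(\eta))(\Psi(p)+\overline{b(\eta)})}\diff\eta.
\end{equation*}
Applying it once more, in the variable $p$, shows that the right-hand side equals
\begin{equation*}
\frac12-\int_0^\infty\frac{p\,\rho(\xi)}{p+\xi}\diff\xi+\int_0^\infty\frac{q\,\rho(\eta)}{q+\eta}\diff\eta-\int_0^\infty\!\!\int_0^\infty\frac{pq\,K(\xi,\eta)}{(p+\xi)(q+\eta)}\diff\xi\diff\eta,
\end{equation*}
with the antisymmetric kernel
\begin{equation*}
K(\xi,\eta):=\frac{s(\xi)s(\eta)\bigl(|b(\xi)|^2-|b(\eta)|^2\bigr)}{|b(\xi)+b(\eta)|^2\,|b(\xi)+\overline{b(\eta)}|^2}.
\end{equation*}
With $\theta:=\log b$ we have $K(\xi,\eta)=\rho(\xi)s(\eta)Q(\theta(\xi),\theta(\eta))$, where
\begin{equation*}
Q(z,w):=\frac{|1+\ee^{-z}|^2\,(1-|\ee^{w-z}|^2)}{|1+\ee^{w-z}|^2\,|1+\ee^{\bar w-z}|^2}.
\end{equation*}
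Here $z$ and $w$ range over the half-strip $\{\Re\geq0,\ |\Im|\leq\pi/3\}$. Thus $|1+\ee^{w-z}|$ and $|1+\ee^{\bar w-z}|$ are at least $\frac12(1+|\ee^{w-z}|)$. It follows that $Q$, as a function of four real variables, is bounded together with each of its derivatives. For fixed $w$, the function $Q-1$ and its derivatives tend to~0 as $\Re z\to\infty$.

In particular, the integrals above converge absolutely, and inversion of~\eqref{eq_F} gives
\begin{equation*}
F(u,v)=\frac12-\int_0^\infty(\ee^{-u\xi}-\ee^{-v\xi})\rho(\xi)\diff\xi-\int_0^\infty\!\!\int_0^\infty\ee^{-u\xi-v\eta}K(\xi,\eta)\diff\xi\diff\eta.
\end{equation*}
This holds for all $u,v>0$, since the right-hand side is continuous and $F$ is monotone in each variable. Take $v=t-u$, and substitute $c=|\xi-\eta|$ on the two sides of the diagonal. By antisymmetry,
\begin{equation}\label{eq_law}
\PP_0(A_t\leq u)=\frac12-\int_0^\infty\bigl(\ee^{-uc}-\ee^{-(t-u)c}\bigr)\cR(y)(c)\diff c,\quad0<u<t,
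\end{equation}
where, with the index restored,
\begin{equation}\label{eq_R}
\cR(y):=\rho_y+\int_0^\infty\ee^{-t\eta}s_y(\eta)\,\tau_\eta\bigl[\rho_y\,Q(\theta_y(\cdot),\theta_y(\eta))\bigr]\diff\eta.
\end{equation}

\medskip\noindent
\emph{Step 3: The derivative of $\cR$.} The function $\log\Psi_y-\log(1+p^a)$ belongs to $\cA$ and depends smoothly on $y$, while $\log(1+p^a)$ is a Lipschitz function of $\log p$. Since $Q$ has bounded derivatives, $y\mapsto Q(\theta_y(\cdot),\theta_y(\eta))$ is a smooth map into $\cC$, uniformly in $\eta$. So if $\mathcal O$ is small, the integrand in~\eqref{eq_R} and its first two derivatives in $y$ are bounded in norm by $C\ee^{-t\eta}\eta^{a-1}$. Hence $\cR\colon\mathcal O\to\cY$ is $C^1$, and we may differentiate under the integral sign.

Differentiating the two occurrences of $\rho_y$, and replacing $Q$ by~1, gives $\mathsf Ty$. We claim that the remaining terms of $\cR'(0)y$ are compact operators in~$y$. Let $\dot s$ and $\dot\theta$ be the derivatives of $s_y$ and $\theta_y$ at~0 in the direction~$y$. The remaining terms are of two kinds.

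Those of the first kind contain $\dot s(\eta)$ or $\dot\theta(\eta)$. Their norm is at most
\begin{equation*}
C\int_0^\infty\ee^{-t\eta}\eta^{a-1}\bigl(|\eta^{1-a}\dot s(\eta)|+|\dot\theta(\eta)|\bigr)\diff\eta.
\end{equation*}
For $y$ in the unit ball, the functions $\eta^{1-a}\dot s$, $\Re\dot\theta$ and $\Im\dot\theta$ are bounded in $\cC$. Compactness follows from the Arzel\`a--Ascoli theorem and dominated convergence.

Those of the second kind have the form
\begin{equation*}
\int_0^\infty\ee^{-t\eta}s_0(\eta)\,\tau_\eta[\kappa(\cdot,\eta)\,x]\diff\eta.
\end{equation*}
Here $x\in\cY$ is one of $y$, $\rho_0\Re\dot\theta$ and $\rho_0\Im\dot\theta$. The function $\kappa(\xi,\eta)$ is $Q-1$, or a first derivative of $Q$ in its first argument, evaluated at $(\theta_0(\xi),\theta_0(\eta))$. It is smooth, and $\kappa(\cdot,\eta)$ is bounded in $\cC$ uniformly in~$\eta$. For fixed $\eta$, its $\cC$-norm on $[M,\infty)$ tends to~0 as $M\to\infty$. We may therefore cut off $\kappa$ smoothly so that it vanishes unless $\xi\leq M$ and $1/M\leq\eta\leq M$. By dominated convergence, the error in operator norm tends to~0 as $M\to\infty$. After the substitution $\xi=c+\eta$, the cut-off operator is an integral operator with a smooth kernel. It maps the unit ball of $\cY$ to a bounded set of $C^1$ functions supported in $[0,M]$. Such a set is precompact in $\cY$, which proves the claim.

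\medskip\noindent
\emph{Step 4: Conclusion.} By Lemma~\ref{lemma_WH}, $\mathsf T$ has index at least~2 on $\cY$. As $\cY_0$ has codimension one, $\cR'(0)\colon\cY_0\to\cY$ is a Fredholm operator of index at least~1. After shrinking $\mathcal O$, the same is true of $\cR'(y)$ for all $y\in\mathcal O$.

Choose $y_*\in\mathcal O$ at which $\dim\ker\cR'(y)$ is minimal. This dimension is upper semicontinuous, so it is constant near $y_*$. By the rank theorem, the level set $\{\cR=\cR(y_*)\}$ is near $y_*$ a $C^1$ manifold of dimension $\dim\ker\cR'(y_*)\geq1$. By~\eqref{eq_law}, the diffusions $X^y$ with $y$ in this level set all have the same law of $A_t$. A linear time change replaces $t$ by~1.\qed

\section{Examples}\label{sec_examples}

\subsection{Skew two-sided Bessel processes}

For the skew two-sided Bessel process with parameters $\nu\in(-1,0)$ and $\beta\in(0,1)$, the pair $(\Psi_+,\Psi_-)$ is proportional to $(\beta\lambda^{-\nu},(1-\beta)\lambda^{-\nu})$, see~\cite{BPY,Watanabe}. So $\beta(\lambda)=\beta$ and $\alpha(\lambda)=-\nu$. In~\eqref{eq_moments} only the terms with $l=k$ remain, and $B_{k,k}=(-\nu)^k$. We recover the formula of~\cite[Thm.~6.4]{SS},
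\begin{equation*}
\EE_0(A_1^n)=\sum_{k=0}^{n-1}\sum_{j=0}^k\frac{(-1)^jj!}{(n-1)!}\stirlingone{n}{k+1}\stirlingtwo{k+1}{j+1}\nu^k\beta^{j+1}.
\end{equation*}
A small part of the scaling property already characterizes these processes.

\begin{corollary}
Suppose that $\EE_0(A_t)/t$ and $\EE_0(A_t^2)/t^2$ are constant on a set satisfying~\eqref{eq_muntz}. Then $X$ is equivalent to a skew two-sided Bessel process.
\end{corollary}

\begin{proof}
As in the proof of Theorem~\ref{thm_muntz}, both functions are constant on $(0,\infty)$. By~\eqref{eq_two}, $\alpha$ and $\beta$ are constant, so $\Psi_+$ and $\Psi_-$ are multiples of $\lambda^\alpha$. Since $\Psi_-$ is unbounded and has $d=0$, we have $0<\alpha<1$.
\end{proof}

\subsection{Sticky Brownian motion}

Let $S(x)=x$ and $m(\diff x)=2\diff x+2\gamma\varepsilon_{\{0\}}(\diff x)$, where $\gamma>0$ and $\varepsilon_{\{0\}}$ is the Dirac measure at~0. Then $\Psi_-(\lambda)=\sqrt{2\lambda}$ and $\Psi_+(\lambda)=\sqrt{2\lambda}+2\gamma\lambda$. In~\cite[Sec.~6.5]{SS} the recursion is solved for the time spent in $(0,\infty)$, but not for $A_t$. Theorem~\ref{thm_moments} applies, and here the result can be written more compactly. Let
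\begin{equation*}
P_n(x):=\sum_{k=0}^{n-1}\binom{n-1+k}{k}\frac{x^{n-k}}{2^{n+k-1}}.
\end{equation*}
By~\cite[Thm.~6.7]{SS}, this is the $n$th moment of $A_1$ for skew Brownian motion with skewness parameter~$x$.

\begin{proposition}
Let $c_\pm$ be the roots of $c^2-c+\gamma\sqrt{2\lambda}=0$. For $n\geq1$,
\begin{equation*}
U_n(\lambda)=\frac{1}{c_+-c_-}\biggl(c_+P_n\Bigl(\frac{c_+}{1+c_+}\Bigr)-c_-P_n\Bigl(\frac{c_-}{1+c_-}\Bigr)\biggr),
\end{equation*}
where the limit is taken if $c_+=c_-$.
\end{proposition}

\begin{proof}
With $w:=\sqrt{1-z}$, the last fraction in~\eqref{eq_gf} is
\begin{equation*}
1-\frac{1}{(1+c_+w)(1+c_-w)}=\frac{1}{c_+-c_-}\Bigl(c_+\frac{c_+w}{1+c_+w}-c_-\frac{c_-w}{1+c_-w}\Bigr).
\end{equation*}
For skew Brownian motion, \eqref{eq_gf} says that
\begin{equation*}
\frac{1}{1-z}\,\frac{cw}{1+cw}=\sum_{n\geq1}P_n\Bigl(\frac{c}{1+c}\Bigr)z^{n-1},\quad c>0.
\end{equation*}
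The Taylor coefficients on both sides are rational in $c$, so the identity holds near $z=0$ for all complex $c\neq-1$. Taking $c=c_\pm$ proves the claim.
\end{proof}

\appendix
\section[Appendix]{Appendix: Proof of Lemma~\ref{lemma_regular}}

The proof compares two chains of de Branges spaces whose norms are equivalent. Bessonov~\cite{Bessonov} uses this device for Paley--Wiener spaces, which correspond to $a=1/2$, and obtains a stronger conclusion in that case.

A \emph{string} is a nondecreasing right-continuous function $m\colon[0,\infty)\to[0,\infty]$, with $m(0-)=0$. Its length is $\ell:=\sup\{x:m(x)<\infty\}$. Let $e(x,\lambda)$ solve
\begin{equation*}
e(x,\lambda)=1+\lambda\int_{[0,x]}(x-y)e(y,\lambda)\,m(\diff y).
\end{equation*}
The characteristic function of the string is $h(\lambda):=\int_0^\ell e(x,\lambda)^{-2}\diff x$. We use the following facts, see~\cite{DM,KW}.
\begin{enumerate}
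\item[(a)] Every nonzero function $h(\lambda)=c+\int_{[0,\infty)}(\lambda+\xi)^{-1}\mu(\diff\xi)$, with $c\geq0$ and $\mu\geq0$, is the characteristic function of exactly one string. We have $\ell=h(0+)$ and $c=\inf\{x:m(x)>0\}$.
\item[(b)] The right-continuous inverse of $m$ has characteristic function $1/(\lambda h(\lambda))$.
\item[(c)] The transform $f\mapsto\int f(x)e(x,-\xi)\,m(\diff x)$ is unitary from $L^2([0,\ell),m)$ onto $L^2(\mu)$. For $x<\ell$, the images of $L^2([0,x),m)$ and $L^2([0,x],m)$ are zero or de Branges spaces. Their elements are entire functions of order at most $1/2$, without a common real zero.
\item[(d)] A suitable multiple of the string $x^{a/(1-a)}$ has spectral measure $\mu_0(\diff\xi)=\xi^{a-1}\diff\xi$.
\end{enumerate}
We also need the ordering theorem of de Branges~\cite[Thm.~35]{deBranges}, in the following case. Suppose that two de Branges spaces are isometrically contained in the same $L^2(\mu)$, and that each consists of functions of order at most $1/2$ without a common real zero. Then one of them contains the other. (Such functions are of bounded type in the upper half-plane, as that theorem requires.)

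Assume first that $k=0$. Let $m^*$ be the string with characteristic function $\Psi(\lambda)/\lambda$. Its spectral measure is $\mu(\diff\xi)=s(\xi)\diff\xi$. Its inverse $m$ has characteristic function $1/\Psi$. Since $\Psi(\lambda)$ is comparable to $\lambda^a$, both strings have infinite length by~(a), and $m(0)=0$. So $m$ is finite and unbounded. To see that $m$ is strictly increasing, it suffices to show that $m^*$ has no atoms.

Suppose that $m^*$ has an atom at $x$. Let $\cB'\subset\cB''$ be the images of $L^2([0,x),m^*)$ and $L^2([0,x],m^*)$, so that $\cB'$ has codimension one in $\cB''$. Let $\cB_y$, $y\geq0$, be the spaces in (c) for the string in~(d). That string is continuous. Hence $\cB_0=\{0\}$, the union of the $\cB_y$ is dense in $L^2(\mu_0)$, and
\begin{equation}\label{eq_chain}
\cB_y=\bigcap_{y'>y}\cB_{y'}\quad(y\geq0),\qquad \cB_y=\overline{\bigcup_{y'<y}\cB_{y'}}\quad(y>0).
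\end{equation}
The spaces $L^2(\mu_0)$ and $L^2(\mu)$ coincide and have equivalent norms. With the norm of $L^2(\mu)$, each $\cB_y$ with $y>0$ still satisfies the axioms of a de Branges space~\cite[Thm.~23]{deBranges}. By the ordering theorem it is comparable with both $\cB'$ and $\cB''$. So for each $y$, either $\cB_y\subseteq\cB'$ or $\cB_y\supseteq\cB''$. Let $y_0:=\sup\{y:\cB_y\subseteq\cB'\}$, which is finite because the union is dense. By~\eqref{eq_chain} we get $\cB''\subseteq\cB_{y_0}\subseteq\cB'$, a contradiction.

Thus the symmetric extension of $m(\diff x)$ to $\RR$ is locally finite, charges every interval, and has no atom at~0. It is the speed measure of a regular conservative diffusion on $\RR$ in natural scale, and $\Psi_+=\Psi_-=\Psi$.

Now let $k>0$. Let $m$ and $\varphi_\lambda$ belong to the diffusion just constructed for $\Psi-k$. We apply a Doob transform. For $x\geq0$ put $y=x/(1+kx)\in[0,1/k)$, and
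\begin{equation*}
\widetilde m(\diff y):=(1+kx)^2m(\diff x),\qquad\widetilde\varphi_\lambda(y):=\frac{\varphi_\lambda(x)}{1+kx}.
\end{equation*}
Then $\widetilde\varphi_\lambda'(y)=(1+kx)\varphi_\lambda'(x)-k\varphi_\lambda(x)$, and hence $\diff\widetilde\varphi_\lambda'=\lambda\widetilde\varphi_\lambda\diff\widetilde m$. The endpoint $1/k$ is inaccessible, because
\begin{equation*}
\int_0^{1/k}\Bigl(\frac1k-y\Bigr)\widetilde m(\diff y)=\frac1k\int_0^\infty(1+kx)\,m(\diff x)=\infty.
\end{equation*}
The function $\widetilde\varphi_\lambda$ decreases to~0 at this endpoint, so it is the decreasing fundamental solution. Moreover $-\widetilde\varphi_\lambda'(0)/\widetilde\varphi_\lambda(0)=\Psi(\lambda)$. The symmetric extension of $\widetilde m$ to $(-1/k,1/k)$ therefore gives the required diffusion.\qed

\end{document}
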